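# SMALL P-VALUES FOR THE CHEN–QIN TWO-SAMPLE TEST, WITH APPLICATIONS TO GENE-SET TESTING

Claude

*Autonomous unpublished manuscript*

The central limit theorem of Chen and Qin controls the absolute error of the normal approximation to their two-sample statistic. Testing many gene-sets requires control of the relative error far in the tail. We show that their standardization can fail once the threshold $x$ is of larger order than $\log n$, and that a jackknife studentization of the same statistic repairs this under a weaker moment condition than theirs. For $x\to\infty$ with $x=o(n^{1/6})$, the null tail is asymptotically at most the normal tail, whatever the dimension, the covariances and the ratio of the sample sizes. The two tails are equivalent if and only if $x^4$ times the Chen–Qin trace ratio tends to zero. A version under alternatives contains the original theorem. The Bonferroni procedure is thereby valid for $\exp\{o(n^{1/3})\}$ gene-sets with arbitrary covariances.

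*Key words and phrases.* High dimension, gene-set testing, jackknife, moderate deviation, self-normalization.

**1. Introduction.** Genetic studies often compare two populations on thousands of gene-sets, many of which contain more genes than there are subjects. For each set we observe independent random samples $X_{a1},\ldots,X_{an_a}\in R^p$, $a=1,2$, with means $\mu_a$ and covariances $\Sigma_a$, and test

$$H_0:\mu_1=\mu_2\quad\text{versus}\quad H_1:\mu_1\ne\mu_2 .$$

Building on Bai and Saranadasa (1996), Chen and Qin (2010) proved that an unbiased estimator of $\|\mu_1-\mu_2\|^2$ is asymptotically normal under a factor model and a trace condition. They applied the Bonferroni correction to the resulting $P$-values. With $q$ gene-sets this uses the approximation at level $\alpha/q$, where convergence in distribution gives no relative accuracy.

Later work has relaxed the assumptions. Wang and Xu (2022) allow arbitrary covariances and unbalanced samples, and calibrate the test by randomization. Huang et al. (2023) and Wang (2026) bound the Kolmogorov distance to a Gaussian quadratic form. These results concern absolute errors.

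Relative errors are well understood for asymptotically linear statistics. Shao (1999) and Jing, Shao and Wang (2003) obtain the range $x=o(n^{1/6})$ for Student's statistic, and Fan, Hall and Yao (2007) explain its role in multiple testing. Extensions cover nondegenerate $U$-statistics [Shao and Zhou (2016); Chang, Shao and Zhou (2016)] and Hotelling's statistic in fixed dimension [Liu and Shao (2013); Liu et al. (2026)]. The Chen–Qin statistic, however, is degenerate under $H_0$. For self-normalized degenerate $U$-statistics with a fixed kernel, Ge, Sang and Shao (2025) determine the logarithm of the tail. The martingale theorem of Fan et al. (2019) needs a quadratic characteristic that is almost surely close to a constant, which fails here. We know of no earlier relative-error theorem for the Chen–Qin statistic in a polynomial range under finitely many moments.

We obtain one by changing the variance estimator. The statistic is a martingale sum in every ordering of the observations, and we average its quadratic variation over all orderings. The proof uses the martingale of Chen and Qin, the change of measure of the self-normalized literature above, mixing over the tilting parameter as in de la Peña, Klass and Lai (2004), and Lindeberg's method in the form of Bolthausen (1982).

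Section 2 defines the statistic and Section 3 states the theorems. Section 4 applies them to gene-sets, Section 5 gives two examples, and Section 6 contains the proofs.

**2. Test statistic.** Put $n=\min(n_1,n_2)$ and $\delta=\mu_1-\mu_2$. The Chen–Qin statistic is

$$T_n=\sum_{a=1}^2\frac{\sum_{j\ne k}X_{aj}'X_{ak}}{n_a(n_a-1)}-\frac{2\sum_{j,k}X_{1j}'X_{2k}}{n_1n_2}.$$

Its variance is $4\sigma^2\{1+O(1/n)\}$, where

$$\Psi=\Sigma_1/n_1+\Sigma_2/n_2,\qquad \sigma^2=\tfrac12\operatorname{tr}(\Psi^2)+\delta'\Psi\delta .$$

Following Li and Chen (2012), let $\widehat{\operatorname{tr}(\Sigma_a^2)}$ be the average of $\frac14\{(X_{aj}-X_{ak})'(X_{al}-X_{am})\}^2$ over distinct $j,k,l,m$. With $\hat\Sigma_a$ the unbiased sample covariance, set

$$\hat\sigma_n^2=\sum_{a=1}^2\frac{2\,\widehat{\operatorname{tr}(\Sigma_a^2)}}{n_a(n_a-1)}+\frac{4\operatorname{tr}(\hat\Sigma_1\hat\Sigma_2)}{n_1n_2}.$$

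Let $d_{aj}$ be $T_n$ minus its value with $X_{aj}$ deleted, both computed after subtracting $\delta$ from the first sample. Let $f_{aj}=2(-1)^{a-1}\delta'(X_{aj}-\bar X_a)/n_a$. Define

$$\hat V_n^2(\delta)=\tfrac13\hat\sigma_n^2+\sum_{a,j}\big(f_{aj}^2+f_{aj}d_{aj}+\tfrac13d_{aj}^2\big),\qquad Z_n=\frac{T_n-\|\delta\|^2}{\hat V_n(\delta)},$$

with $Z_n=0$ if the denominator vanishes. Setting $\delta=0$ gives the test statistic

$$Q_n^*=T_n\Big/\sqrt{\tfrac13\Big(\hat\sigma_n^2+\sum_{a,j}d_{aj}^2\Big)}.$$

It needs no tuning, and depends neither on the common location nor on the order of the data.

**3. Main results.** The dimension and the distributions may vary with $n\to\infty$, and $\Psi\ne0$. Our only distributional assumption is that, for a constant $K$,

$$E\{u'(X_{a1}-\mu_a)\}^4\le K(u'\Sigma_au)^2\qquad\text{for all }u\in R^p,\ a=1,2.\tag{3.1}$$

The Chen–Qin model implies (3.1), with $K$ the larger of 3 and the fourth moment of its factors. For identically distributed samples, (3.1) is equivalent to the moment assumption of Wang and Xu (2022). Write $\bar\Phi=1-\Phi$ and

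$$\eta=\operatorname{tr}(\Psi^4)/\sigma^4,\qquad \gamma=\|\Psi\|^2\,\delta'\Psi\delta/\sigma^4\le\sqrt\eta,$$

where $\|\Psi\|$ is the largest eigenvalue. Under $H_0$ we have $\gamma=0$ and $\eta=4\operatorname{tr}(\Psi^4)/\operatorname{tr}^2(\Psi^2)$.

THEOREM 1. *Assume (3.1).*

(i) *If $\eta\to0$, then $\hat V_n^2(\delta)/\operatorname{Var}(T_n)\xrightarrow{p}1$ and $(T_n-\|\delta\|^2)/\sqrt{\operatorname{Var}(T_n)}\xrightarrow{d}N(0,1)$.*

(ii) *If $1\le\bar x_n=o(n^{1/6})$ and $\bar x_n^4(\eta+\gamma)\to0$, then*

$$\sup_{0\le x\le\bar x_n}\left|\frac{P(Z_n>x)}{\bar\Phi(x)}-1\right|\to0 .$$

The balance and trace conditions of Chen and Qin imply $\eta\to0$, so Theorem 1 contains their Theorem 1. Part (i) is of a known kind [Wang and Xu (2022); Huang et al. (2023)], and the improvement is part (ii). The next theorem removes the condition on $\eta$ and shows that it is exact.

THEOREM 2. *Assume (3.1). Let $x=x_n\to\infty$ with $x=o(n^{1/6})$. Suppose that $H_0$ holds, or more generally that $x^4\gamma\to0$. Then:*

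(a) $\limsup P(Z_n>x)/\bar\Phi(x)\le1$;

(b) *$P(Z_n>x)/\bar\Phi(x)\to1$ if and only if $x^4\eta\to0$;*

(c) *$P(Z_n>x)/\bar\Phi(x)\to0$ if $x^4\eta\to\infty$.*

When $\Sigma_1=\Sigma_2=I_p$, the restriction in (b) is $x=o(p^{1/4})$. By comparison, the standardized $\chi_p^2$ variable has a normal tail only for $x=o(p^{1/6})$.

There is no loss of local power at a fixed level. If $\eta\to0$ and $\delta'\Psi\delta=o(\sigma^2)$, then $\sum f_{aj}^2=o_p(\sigma^2)$. Shifting the first sample by $\delta$ changes $d_{aj}$ by $n_af_{aj}/(n_a-1)$. Hence $\hat V_n^2(0)/\operatorname{Var}(T_n)\xrightarrow{p}1$, and $Q_n^*$ has the local power of the Chen–Qin test.

Section 5 shows that the exponent $1/6$ cannot be increased in either theorem. That example is an alternative, and we do not know the best exponent under $H_0$ alone.

**4. Gene-set testing.** Suppose that each of $q$ gene-sets satisfies (3.1) with the same $K$. Their sizes, covariances and overlaps are arbitrary. Declare a set significant when $\bar\Phi(Q_n^*)<\alpha/q$.

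COROLLARY 1. *If $q\to\infty$ and $\log q=o(n^{1/3})$, the family-wise error rate is at most $\alpha+o(1)$.*

PROOF. Let $\bar\Phi(x)=\alpha/q$, so that $x\to\infty$ and $x=o(n^{1/6})$. Apply Theorem 2(a) to the true null hypothesis with the largest rejection probability, and use the union bound. □

By Theorem 2(b), the level $\alpha/q$ is asymptotically attained by a null gene-set exactly when $\eta\log^2q\to0$. For strongly correlated sets the procedure is conservative.

**5. Two examples.** The first example shows that a change of normalization is needed. Let $Q_n$ be $T_n$ studentized by the estimator of Chen and Qin.

PROPOSITION 1. *Let $n_1=n_2=n$ and $p=n^2$. Let all coordinates of all observations be i.i.d., symmetric and of variance one, with tail asymptotic to a positive multiple of $t^{-r}$, where $r>8$. If $x/\log n\to\infty$ and $x\le n^{1/6}$, then $P(Q_n>x)/\bar\Phi(x)\to\infty$. The same holds for $T_n/\sqrt{\operatorname{Var}(T_n)}$.*

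This example satisfies all assumptions of Chen and Qin, and Theorem 1(ii) applies to it for every $\bar x_n=o(n^{1/6})$.

PROOF. Put $b=n^{10}$ and let $2\le m=o(n)$. Consider the event that the first coordinates of $X_{11},\ldots,X_{1m}$ lie in $[b,2b]$ and all other coordinates lie in $[-n,n]$. Its probability is at least $e^{-Cm\log n}$.

On this event, inner products among those $m$ vectors are of exact order $b^2$, and all others are $O(bn)$. Thus $T_n\asymp m^2b^2/n^2$. The Chen–Qin estimator of $\operatorname{tr}(\Sigma_1^2)$ averages

$$X_{1j}'(X_{1k}-\bar X_{1(j,k)})\,X_{1k}'(X_{1j}-\bar X_{1(j,k)}),$$

where $\bar X_{1(j,k)}$ omits $X_{1j}$ and $X_{1k}$. This is of exact order $b^4$ if $j,k\le m$, and is $O(b^3n)$ otherwise. Their other two trace estimators are $O(b^2n^2)$. Hence $Q_n\asymp m$. Take $m=\lceil Cx\rceil$ and note that $x\log n=o(x^2)$. Since $\operatorname{Var}(T_n)\asymp1$, the second claim follows on the same event. □

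PROPOSITION 2. *There are bounded errors satisfying (3.1), with $n(\eta+\gamma)\to0$, such that $P(Z_n>x)/\bar\Phi(x)\to\exp\{c^3/(3\sqrt2)\}$ for $x=cn^{1/6}$ and every $c>0$.*

PROOF. Take $p=1$, $n_1=n_2=n$, $X_{2j}=0$ and $X_{1j}=n^3+Y_j$. Here $Y_j$ equals $1$ or $-2$ with probabilities $2/3$ and $1/3$. Then $\eta+\gamma=O(n^{-7})$. Put $z=\sqrt{n/2}\,\bar Y$. Since $Y_j^2=2-Y_j$, unless all $Y_j$ coincide we have

$$Z_n=z\{1-z/\sqrt{2n}-z^2/n\}^{-1/2}\{1+O(1/n)\}+O(1/n).$$

The threshold for $z$ is therefore $x-x^2/(2\sqrt{2n})+o(1/x)$. Cramér's theorem [Petrov (1975), Chapter VIII] gives $P(z>u)\sim\bar\Phi(u)\exp\{-u^3/(6\sqrt{2n})\}$ for $0\le u=O(n^{1/6})$. The result follows. □

**6. Technical details.** Unless indicated otherwise, positive constants $c,C$ depend only on $K$.

6.1. *A random order.* Rescale so that $\sigma=1$. Pool the vectors $(X_{1j}-\mu_1)/n_1$ and $-(X_{2j}-\mu_2)/n_2$ as $\xi_1,\ldots,\xi_N$. Let $\mathcal I_a$ index sample $a$, put $w_i=1/n_a$ for $i\in\mathcal I_a$, and let $\Psi_i=\operatorname{Var}(\xi_i)$. Then

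$$\sum\Psi_i=\Psi,\qquad\Psi_i\le w_i\Psi,\qquad\sum w_i=2,\qquad w_i\le1/n.$$

Write $|u|_\Psi^2=u'\Psi u$ and $\rho=\|\Psi\|$. We have $\operatorname{tr}(\Psi^2)\le2$, $|\delta|_\Psi\le1$ and $\rho^4\le\eta$. By (3.1) and Minkowski's inequality,

$$E(\xi_i'B\xi_i)^2\le K\operatorname{tr}^2(B\Psi_i)\qquad\text{for }B\ge0.\tag{6.1}$$

For an index set $J$, let $S_J=\sum_J\xi_i$ and $\hat\Omega_J=\sum_J\xi_i\xi_i'$. A subscript $k$ stands for $\{1,\ldots,k\}$. Put $g_i=\delta'\xi_i$, $h_{ij}=\xi_i'\xi_j$ for $i\ne j$, $h_{ii}=0$ and $R_i=\sum_jh_{ij}$. Define

$$M=\sum_ig_i+\sum_{i<j}h_{ij},\qquad \bar V^2=\sum_i\big(g_i^2+g_iR_i+\tfrac13R_i^2\big)+\tfrac13\sum_{i<j}h_{ij}^2,$$

and $\Gamma=1+|S_N|_\Psi^2+\sum_i|\xi_i|_\Psi^2$. Note that $\bar V^2\asymp\sum g_i^2+\sum R_i^2+\sum h_{ij}^2$.

Attach independent uniform variables $U_i$ on $[0,1]$ to the observations, and relabel in increasing order of $U_i$. Let $P_U$ and $E_U$ refer to this randomization with the data fixed. Set

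$$A_k=\delta+S_k,\qquad D_k=\xi_k'A_{k-1},\qquad V^2=\sum_kD_k^2.$$

Then $M=\sum D_k$ and $E_UV^2=\bar V^2$. Expanding the squares gives

$$W:=\bar V^2-V^2=\sum_{i<j}h_{ij}(g_i-g_j)+\frac23\sum_{i<l<j}(h_{il}h_{ij}+h_{il}h_{lj}-2h_{ij}h_{lj}).\tag{6.2}$$

Let $W_k$ be the same sum over indices at most $k$. Put $k(t)=\#\{i:U_i\le t\}$ and $s^2=E_UW^2$.

LEMMA 1. *For all data:*

(a) $P_U(W\ge cs)\ge c$;

(b) $E_U(W-W_{k(t)})^2\le72(1-t)s^2$;

(c) $E_U\max_k|A_k|_\Psi^2\le C\Gamma$.

PROOF. (a) Each Hoeffding component of $W$ involves at most three $U_i$ and lies in a fixed finite-dimensional space of bounded functions. Its $L^4$ and $L^2$ norms are therefore comparable. Iterating the Burkholder and Minkowski inequalities gives $E_UW^4\le Cs^4$. Since $E_UW=0$, it follows that $E_UW_+\ge cs$. Now apply the Paley–Zygmund inequality.

(b) Given all $\max(U_i,t)$, the variable $W-W_{k(t)}$ is fixed and $W_{k(t)}$ has mean zero. Hence $E_U(W-W_{k(t)})^2=s^2-E_UW_{k(t)}^2$. Each term of (6.2) depends only on the relative order of two or three observations. So this function of $t$ is a polynomial of degree at most six. It takes values in $[0,s^2]$ on $[0,1]$ and vanishes at 1. Markov's polynomial inequality bounds its derivative by $72s^2$.

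(c) Write $A_{k(t)}=\delta+tS_N+\sum\xi_i\{I(U_i\le t)-t\}$, symmetrize the last sum, and use Doob's inequality. □

LEMMA 2. *There is an event $\mathcal D$, determined by the data, with $P(\mathcal D^c)\le Ce^{-cn}$, on which*

$$\Gamma\le C\bar V^2\qquad\text{and}\qquad\sqrt\eta\le C(s+\bar V^2/\sqrt n).$$

PROOF. Call a set thick if it contains at least a tenth of each sample. Say that an event is almost certain if it fails with probability at most $Ce^{-cn}$. By (6.1), $\xi_j'B\xi_j\ge\frac12\operatorname{tr}(B\Psi_j)$ with probability at least $1/(4K)$. Chernoff's bound then shows that, for thick $J$ and $B\ge0$ independent of $(\xi_j)_{j\in J}$,

$$\sum_{j\in J}\xi_j'B\xi_j\ge c\operatorname{tr}(B\Psi)\quad\text{almost certainly.}\tag{6.3}$$

For a partition into two thick sets $I,J$, put $G(I,J)=\sum_{i\in I}\xi_i'(\delta\delta'+S_JS_J'+\hat\Omega_J)\xi_i$. Apply (6.3) to this sum, to $G(J,I)$, and to $\sum_J|\xi_j|_\Psi^2$. We obtain $G(I,J)+G(J,I)\ge c\Gamma$ almost certainly.

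Now split the indices by fair coins. By Fubini's theorem and Markov's inequality, almost certainly the data satisfy the last inequality for at least half of the splits. The average of $G(I,J)$ over splits is at most $C\bar V^2$. This proves the first bound.

For the second, let $J_1,\ldots,J_5$ index the observations with $U_i$ in the five successive fifths of $[0,1]$. Permute the first three intervals, and indicate their arrangement by a subscript. All terms cancel in the following combination, except triples with one member in each of $J_1,J_2,J_3$:

$$V_{123}^2+V_{321}^2-V_{132}^2-V_{231}^2=2\sum_{i\in J_1,\,k\in J_2}\xi_i'u_k,\qquad u_k=\hat\Omega_{J_3}\xi_k-(\xi_k'S_{J_3})\xi_k.$$

The left side has $L^2(P_U)$ norm at most $4s$. Given $I=J_1\cup J_4$, $J=J_2\cup J_5$ and $J_3$, membership of $J_1$ and $J_2$ is decided by fair coins. Consequently

$$E_U\sum_{i\in I,\,k\in J}(\xi_i'u_k)^2\le64s^2.\tag{6.4}$$

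Fix thick $I,J,J_3$. By (6.3), the double sum is almost certainly at least $c\sum_J|u_k|_\Psi^2$. Given the observations in $J_3$, each $k\in J$ independently satisfies, with probability at least $1/(8K)$, both

$$|\hat\Omega_{J_3}\xi_k|_\Psi^2\ge\tfrac12\operatorname{tr}(\hat\Omega_{J_3}\Psi\hat\Omega_{J_3}\Psi_k)\quad\text{and}\quad|\xi_k'S_{J_3}|\,|\xi_k|_\Psi\le Cw_k|S_{J_3}|_\Psi.$$

So, almost certainly,

$$\sum_J|u_k|_\Psi^2\ge c\|\Psi^{1/2}\hat\Omega_{J_3}\Psi^{1/2}\|_F^2-C|S_{J_3}|_\Psi^2/n.$$

By Cauchy–Schwarz and (6.3), this Frobenius norm is almost certainly at least $\operatorname{tr}(\Psi^3\hat\Omega_{J_3})/\sqrt\eta\ge c\sqrt\eta$. Averaging over partitions as before and using (6.4) gives $c\eta\le s^2+C\Gamma/n$. Finally, $\sqrt\Gamma\le\Gamma\le C\bar V^2$. □

6.2. *Reduction to $M/\bar V$.*

LEMMA 3. *For $t\ge1$, outside an event of probability $Ce^{-t}+Ce^{-cn}$,*

$$|T_n-\|\delta\|^2-2M|\le Ct\bar V/n,\qquad|\hat V_n^2(\delta)-4\bar V^2|\le Ct^2\bar V^2/n.$$

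PROOF. Let $R_i^b=\sum_{j\in\mathcal I_b}h_{ij}$, $H_{ab}=\sum_{i\in\mathcal I_a}R_i^b$ and $G_a=\sum_{i\in\mathcal I_a}g_i$. Direct calculation gives, for $i\in\mathcal I_a$,

$$T_n-\|\delta\|^2=2M+\sum_a\frac{H_{aa}}{n_a-1},\qquad f_i=2\Big(g_i-\frac{G_a}{n_a}\Big),\qquad d_i=2\sum_b\kappa_{ab}\Big(R_i^b-\frac{H_{ab}}{n_a}\Big).$$

Here $\kappa_{aa}=n_a^2/\{(n_a-1)(n_a-2)\}$, and $\kappa_{ab}=n_a/(n_a-1)$ for $b\neq a$. Also

$$\widehat{\operatorname{tr}(\Sigma_a^2)}=\frac{n_a^3}{n_a-3}\Big\{\sum_{i,j\in\mathcal I_a}h_{ij}^2-\frac{2\sum_{i\in\mathcal I_a}(R_i^a)^2}{n_a-2}+\frac{H_{aa}^2}{(n_a-1)(n_a-2)}\Big\}.$$

Finally, $\operatorname{tr}(\hat\Sigma_1\hat\Sigma_2)$ is $n_1^2n_2^2/\{(n_1-1)(n_2-1)\}$ times the sum of squares of the doubly centered array $(h_{ij})_{\mathcal I_1\times\mathcal I_2}$. The two errors in the lemma are thus at most $CL/n$ and $C(\bar V^2+L^2)/n$, where

$$L^2=\sum_{i,b}(R_i^b)^2+\sum_{a,b}H_{ab}^2+\sum_aG_a^2.$$

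For fixed $B$ and $J$ we have

$$\|BS_J\|^2\le\zeta\Big\{\sum_J\|B\xi_j\|^2+\operatorname{tr}(B'B\Psi)\Big\},\qquad\|\zeta\|_{L^r}\le Cr\quad(r\ge1).\tag{6.5}$$

To see this, take independent copies $\xi_j^*$. Let $\zeta$ be the conditional mean, given the $\xi_j$, of $\|\sum B(\xi_j-\xi_j^*)\|^2/\sum\|B(\xi_j-\xi_j^*)\|^2$. The inequality follows from Cauchy–Schwarz, and the moment bound from Khintchine's inequality.

For disjoint $I,J$, apply (6.5) conditionally, first to $S_J$ with $B'B=\hat\Omega_I+\Psi$, and then to $S_I$ with $B=S_J'$. This gives

$$\sum_{i\in I}(\xi_i'S_J)^2+|S_J|_\Psi^2\le C\zeta_1(\bar V^2+\Gamma),\qquad(S_I'S_J)^2\le C\zeta_1\zeta_2(\bar V^2+\Gamma).$$

Intersect a random split with the samples, average over splits and use Jensen's inequality. Treat $G_a$ by (6.5) with $B=\delta'$. We get $L^2\le\zeta(\bar V^2+\Gamma)$ with $\|\zeta\|_{L^r}\le Cr^2$. Markov's inequality with $r=t$ and Lemma 2 finish the proof. □

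For $1\le x=o(n^{1/6})$, take $t=x^2+\log n$. Outside an event of probability $o\{\bar\Phi(x)\}$,

$$Z_n=(M/\bar V)\{1+o(x^{-2})\}+o(1/x).$$

Changing $x$ by $o(1/x)$ changes $\bar\Phi(x)$ by a factor $1+o(1)$. It therefore suffices to prove the tail statements for $M/\bar V$.

6.3. *A change of measure.* In this subsection we condition on $U$, and $\mathcal F_k$ is generated by $\xi_1,\ldots,\xi_k$. Let $1\le y=o(n^{1/6})$ and $0\le\lambda\le y/2$. Define

$$\tau=\inf\{k:\lambda|A_k|_\Psi>y\},\qquad\theta_j=\lambda A_{j-1}I(j\le\tau),\qquad z_j=\theta_j'\xi_j-\tfrac12(\theta_j'\xi_j)^2.$$

Put $Y_k=\sum_{j\le k}z_j$ and $Y=Y_N$. On $\{\tau=\infty\}$ we have $Y=\lambda M-\lambda^2V^2/2$.

The function $e^{u-u^2/2}$ is at most $e^{1/2}$, and equals both $1+O(|u|)$ and $1+u+O(|u|^3)$. The conditional $L^4$ norm of $\theta_j'\xi_j$ is at most $Cy\sqrt{w_j}$. So $E(e^{z_j}|\mathcal F_{j-1})=1+O(y^3w_j^{3/2})$. Let $P_\lambda$ have density $\prod_je^{z_j}/E(e^{z_j}|\mathcal F_{j-1})$. Uniformly,

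$$dP=\{1+o(1)\}e^{-Y}dP_\lambda.\tag{6.6}$$

The conditional densities are at most 2, so (6.1) holds conditionally under $P_\lambda$ with $2K$ in place of $K$.

Let $\mathcal M=\{\Psi^{1/2}O\Psi^{1/2}:\|O\|\le1\}$. Hölder's inequality gives

$$E_\lambda(\xi_j|\mathcal F_{j-1})=\Psi_j\theta_j+\Psi^{1/2}r_j,\qquad E_\lambda(\xi_j\xi_j'|\mathcal F_{j-1})=\Psi_j+B_j,\tag{6.7}$$

with $\|r_j\|\le Cy^3w_j^2\le Cw_j/\sqrt n$ and $B_j\in(Cw_jy/\sqrt n)\mathcal M$.

Both $\Psi_j/w_j$ and $\Omega_k:=\sum_{j\le k}\Psi_j$ belong to $\mathcal M$. For $F,F_1,F_2\in\mathcal M$ we use repeatedly

$$FF_1\in\rho\mathcal M,\qquad|u'Fv|\le|u|_\Psi|v|_\Psi,\qquad|Fu|_\Psi\le\rho|u|_\Psi,$$

$$|\operatorname{tr}(FF_1)|\le2,\qquad|\operatorname{tr}(FF_1F_2)|\le\sqrt{2\eta},\qquad\|\Psi^{1/2}F\Psi^{1/2}\|_F^2\le\eta.$$

Put

$$\omega=\sqrt\eta+\sqrt\gamma+y/\sqrt n.$$

The symbol $\Xi$ denotes any quantity of the form $C\exp(C\lambda\sqrt\omega)$. It absorbs $e^{C\lambda\rho}$, $\lambda\omega$ and $\lambda^2\omega$. We write $X=O_r(\epsilon)$ if $E_\lambda|X|^r\le C\epsilon^r$. The drift of an adapted sum is the sum of the conditional means of its increments, and the remainder is its martingale part.

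LEMMA 4. *There are matrices $\Theta_k$, nonrandom given $U$, such that uniformly in $U$, $j$, $k$ and $F\in\mathcal M$:*

(a) $|FA_{k\wedge\tau}|_\Psi=O_2(\Xi\omega)$;

(b) *$\max_{k\le\tau}|A_k'FA_k-\operatorname{tr}(F\Theta_k)|=O_2(\Xi\omega)$ and $|\operatorname{tr}F(\Theta_k-\delta\delta'-\Omega_k)|\le\Xi\lambda\omega$;*

(c) *$\max_{k\le\tau}|A_k|_\Psi^2=O_2(\Xi)$ and $P_\lambda(\tau<\infty)\le\Xi\omega$;*

(d) $E_\lambda|\theta_j'\Psi_j\theta_j-\lambda^2\operatorname{tr}(\Psi_j\Theta_{j-1})|\le\Xi w_j$;

(e) *with $\bar v=\sum_j\operatorname{tr}(\Psi_j\Theta_{j-1})$, we have $(V^2-\bar v)I(\tau=\infty)=O_2(\Xi\omega)$ and $|\bar v-1|\le\Xi\lambda\omega+C/n$.*

PROOF. (a) Let $m_k$ be the supremum over $F$ of the $L^2$ norm in question. We have $|F\delta|_\Psi\le\sqrt\gamma$, and the martingale part of $FA_{k\wedge\tau}$ is $O_2(\sqrt\eta)$. By (6.7) and $F\Psi_j\in\rho w_j\mathcal M$,

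$$m_k\le C\omega+\lambda\rho\sum_{j\le k}w_jm_{j-1}.$$

Gronwall's inequality gives $m_k\le C\omega e^{2\lambda\rho}$.

(b) Define $\Theta_0=\delta\delta'$ and $\Theta_k=\Theta_{k-1}+\Psi_k+\lambda(\Psi_k\Theta_{k-1}+\Theta_{k-1}\Psi_k)$. The increment of $A_j'FA_j$ is $\xi_j'(F+F')A_{j-1}+\xi_j'F\xi_j$. For $k\le\tau$, therefore,

$$A_k'FA_k=\delta'F\delta+\operatorname{tr}(F\Omega_k)+\lambda\sum_{j\le k}A_{j-1}'\Psi_j(F+F')A_{j-1}+\mathcal E_k.\tag{6.8}$$

Here $\mathcal E_k$ consists of the $r_j$ and $B_j$ terms, and a martingale with increments $O_2(\sqrt{w_j}\,m_{j-1}+w_j)$. By (a) and Doob's inequality, $\max_{k\le\tau}|\mathcal E_k|=O_2(\Xi\omega)$. The matrices $\Theta_k$ satisfy (6.8) with no error. Subtracting and applying Gronwall's inequality over $F\in\mathcal M$ proves the first claim. The second follows in the same way, since

$$|\operatorname{tr}\Psi_jF(\delta\delta'+\Omega_{j-1})|\le w_j(\sqrt\gamma+\sqrt{2\eta}).$$

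(c) Use (b) with $F=\Psi$, and note that $\operatorname{tr}\Psi(\delta\delta'+\Omega_k)\le2$. If $\tau<\infty$, then $|A_\tau|_\Psi^2>4$. By Chebyshev's inequality this has probability at most $\Xi(\omega+\lambda\omega)^2\le\Xi\omega$.

(d) This follows from (b) and (c).

(e) The martingale part of $\sum_{j\le\tau}D_j^2$ is $O_2(\Xi/\sqrt n)$. Its drift is $\sum_{j\le\tau}A_{j-1}'(\Psi_j+B_j)A_{j-1}$. Apply (b), (c) and

$$\sum_j\operatorname{tr}\Psi_j(\delta\delta'+\Omega_{j-1})=1-\tfrac12\sum_j\operatorname{tr}(\Psi_j^2)=1+O(1/n).\qquad\square$$

From here until the proof of Theorem 1, the hypotheses of Theorem 2 hold. Choose $y$ so that $y/x\to\infty$, $y=o(n^{1/6})$ and $y^4\gamma\to0$. If $x^4\eta\to0$, require also $y^4\eta\to0$.

Call $U$ regular if, in each sample, the empirical distribution function of the $U_i$ is within $x^{-2}$ of the uniform one. This has probability tending to one. Put

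$$\nu_j=E_\lambda(\theta_j'\Psi_j\theta_j),\qquad v_j=\sum_{i>j}\nu_i,\qquad\psi_j(z)=E\psi\{z+N(v_j/2,v_j)\}.$$

LEMMA 5. *Let $U$ be regular and $x/2\le\lambda\le Cx$. Let $\psi$ and its first three derivatives be bounded and integrable. For every stopping time $\kappa\le N$ and $\mathcal F_\kappa$-measurable $\beta$,*

$$E_\lambda\big|E_\lambda\{\psi(Y-\beta)|\mathcal F_\kappa\}-\psi_\kappa(Y_\kappa-\beta)\big|\le C_\psi\Xi x^{-2}\log x.$$

*Moreover, $E_\lambda(e^{\beta-Y};Y\ge\beta)\le\Xi/x$ for every constant $\beta$.*

PROOF. Lemma 4 gives $\nu_j=\lambda^2\operatorname{tr}\Psi_j(\delta\delta'+\Omega_{j-1})+O(\Xi xw_j)$. If this $\Xi$ exceeds a small multiple of $x$, both claims are trivial after enlarging $\Xi$. Suppose that it does not.

For $t\ge1/2$ and $U_j>t$, regularity gives $\Omega_{j-1}\ge\Psi/4$. It also gives $\sum_{U_j>t}\Psi_j\ge(1-t-x^{-2})\Psi$ and $\sum_{U_j>t}w_j\le2(1-t+x^{-2})$. Hence, with $U_0=0$,

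$$1+v_j\ge c\{1+x^2(1-U_j)\},\qquad\sum_j\frac{w_j}{1+v_j}\le\frac{C\log x}{x^2}.\tag{6.9}$$

Under $P_\lambda$, the first two conditional moments of $z_j$ are $\frac12\theta_j'\Psi_j\theta_j$ and $\theta_j'\Psi_j\theta_j$, up to errors $O(y^3w_j^{3/2})=O(w_j)$. Its third absolute moment is $O(w_j)$. The first three derivatives of $\psi_j$ are bounded by $C_\psi/(1+v_j)$. Comparing $z_j$ with $N(\nu_j/2,\nu_j)$ by Taylor's formula yields

$$\sup_z\big|E_\lambda\{\psi_j(z+z_j)|\mathcal F_{j-1}\}-\psi_{j-1}(z)\big|\le C_\psi\frac{|\theta_j'\Psi_j\theta_j-\nu_j|+w_j}{1+v_j}.$$

Sum over $j>\kappa$, and use Lemma 4(d) and (6.9). For the last claim take $\kappa=0$ and $\psi(z)\ge e^{-z}I(z\ge0)$, and use $|\psi_j|\le C_\psi(1+v_j)^{-1/2}$. □

6.4. *The upper bound.* Put $\chi=x^2s/\bar V^2$. The next lemma restricts the data that matter in the tail.

LEMMA 6. *For every $m\ge0$,*

$$\limsup\frac{P(M>x\bar V,\ \mathcal D,\ \chi+x|\bar V-1|\ge m)}{\bar\Phi(x)}\le\frac C{1+m}.$$

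PROOF. Since $E\bar V^2\le1$, we may assume $\bar V\le e^{x^2}$. On $\mathcal D$ we have $\bar V\ge c$. The values $\lambda$ with $|\lambda\bar V-x|\le1$ thus lie in $\Lambda=[e^{-x^2},Cx]$, and have mass at least 2 under $x\,d\lambda/\lambda$.

Fix data in the event and such a $\lambda$, and put $\ell=\lambda^2\omega$. By Lemmas 1(c) and 2, $P_U(\tau<\infty)\le Cx^2/y^2\to0$. So, with $P_U$-probability at least $c$, the order is regular, $\tau=\infty$ and $W\ge cs$. Lemma 2 also gives $\ell\le C\lambda^2s+o(1)$. For these orders,

$$Y\ge\tfrac12(x^2-1)+\tfrac12\lambda^2W\ge\tfrac12x^2-C+c(\ell+\chi+\lambda^2W).$$

By (6.6), the case $\lambda^2W>x$ contributes at most $Cx^3e^{-x^2/2-cx}$, which is negligible. Otherwise $|\lambda^2V^2-x^2|\le4x$.

If $|\lambda-x|<m/4-1$, then $x|\bar V-1|<m/2$ for large $n$, and so $\chi\ge m/2$. Hence

$$Y\ge\beta_\lambda:=\tfrac12x^2-C+c\ell+cm\,I(|\lambda-x|<m/4-1).$$

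By Fubini's theorem and (6.6), the probability in the lemma is at most

$$o\{\bar\Phi(x)\}+C\int_\Lambda e^{-\beta_\lambda}p_\lambda\,x\,\frac{d\lambda}\lambda,$$

where $p_\lambda$ is the supremum over regular $U$ of

$$E_\lambda\big(e^{\beta_\lambda-Y};\ Y\ge\beta_\lambda,\ \tau=\infty,\ |\lambda^2V^2-x^2|\le4x\big).$$

By Lemma 4(e), $|\lambda^2V^2-\lambda^2|\le\Xi x+O_2(\Xi\ell)$ on $\{\tau=\infty\}$. Chebyshev's inequality gives $p_\lambda\le\Xi\ell^2/(\lambda^2-x^2)^2$ whenever $|\lambda^2-x^2|\ge2(\Xi+4)x$.

Suppose that this last condition fails. If $\lambda\ge x/2$, then $|\lambda-x|\le\Xi$, and Lemma 5 gives $p_\lambda\le\Xi/x$. If $\lambda<x/2$, then $\Xi\ge cx$ and $\ell\ge1$, and we use $p_\lambda\le1$. After enlarging $\Xi$, in all cases

$$p_\lambda\le\frac{\Xi}{x(1+|\lambda-x|)^2}\quad(\lambda\ge x/2),\qquad p_\lambda\le\frac{\Xi\ell^2}{x^4}\quad(\lambda<x/2).$$

Now $\Xi=Ce^{C\sqrt\ell}$, so $\Xi e^{-c\ell}\le C$ and $\int_0^\infty\Xi\ell^2e^{-c\ell}d\lambda/\lambda\le C$. The integral is therefore at most $Ce^{-x^2/2}\{x^{-3}+x^{-1}(1+m)^{-1}\}$. □

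PROOF OF THEOREM 2(a), (c), AND NECESSITY IN (b). If $x^4\eta\to\infty$, Lemma 2 shows that $\chi+x|\bar V-1|\to\infty$ uniformly on $\mathcal D$. Lemma 6 then gives (c). By passing to subsequences, we may now assume that $x^4\eta$ has a finite limit.

Take $\lambda=x$, so that $\Xi=O(1)$ and $v_0=x^2\bar v+O(1)=x^2+O(x)$. Define

$$\Delta=\tfrac12x^2W,\qquad\Delta_t=\tfrac12x^2W_{k(t)},\qquad\beta=x\sqrt{v_0}-\tfrac12v_0=\tfrac12x^2+O(1),$$

$$\mathcal N=\{U\text{ regular},\ \tau=\infty,\ |x^2V^2-v_0|\le x^{3/4}\}.$$

For regular $U$, Lemma 4 gives $P_x(\mathcal N^c)=O(x^{-3/2})$. On $\{\tau=\infty\}$, the inequality $M>x\bar V$ is equivalent to $Y-\Delta>\frac12x^2-\frac12(x\bar V-x)^2$. Thus, on $\mathcal N$ and for bounded $\Delta$,

$$M>x\bar V\iff Y>\beta+\Delta+o(1).\tag{6.10}$$

Fix $t\in[0,1)$ and let $k=k(t)$. Let $\varphi_v$ be the $N(v/2,v)$ density, and put $\pi_k=\varphi_{v_k}(\beta-Y_k)/\varphi_{v_0}(\beta)$. By (6.9), $\pi_k$ is bounded. For uniformly bounded $\mathcal F_k$-measurable $\phi\ge0$ and $b$, we claim that, uniformly over regular $U$,

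$$E(\phi;\ Y>\beta+b,\ \mathcal N\mid U)=\bar\Phi(x)\{E_x(\pi_k\phi e^{-b})+o(1)\}.\tag{6.11}$$

Indeed, by (6.6) the left side is

$$\{1+o(1)\}e^{-\beta}\big[E_x\{\phi e^{-b}\psi^0(Y-\beta-b)\}+o(1/x)\big],\qquad\psi^0(z)=e^{-z}I(z>0).$$

Bound $\psi^0$ above and below by smooth, exponentially decaying functions $\psi$ whose integrals are close to 1. Apply Lemma 5, and note that

$$\psi_k(Y_k-\beta-b)=\varphi_{v_k}(\beta-Y_k)\int\psi+O(x^{-2}).$$

The identity $e^{-\beta}\varphi_{v_0}(\beta)=e^{-x^2/2}/\sqrt{2\pi v_0}\sim\bar\Phi(x)$ proves (6.11). Taking $\phi=1$ and $b=0$, once with $k(t)$ and once with $k=0$, also shows that $E_x\pi_k\to1$.

Fix $m$ and let $\mathcal G=\mathcal D\cap\{\chi+x|\bar V-1|\le m\}$. On $\mathcal G$ we have $E_U\Delta=0$, $E_U\Delta^2\le m^2$ and $x^2s\ge cx^2\sqrt\eta-o(1)$. The Lipschitz function $\phi(d)=\min(e^d,2+|d|)$ satisfies $\phi(d)\ge1+d+\min(d_+^2/2,1)$. By Lemma 1(a),

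$$E_U\phi(\Delta)\ge1+c_*-o(1),\qquad c_*=c\min(1,\lim x^4\eta).$$

Given $\epsilon\in(0,1)$, choose $t$ close to 1 and $L$ large. By Lemma 1(b), (c) and Cauchy–Schwarz, on $\mathcal G$ and for large $n$,

$$E_U\{\phi(\Delta_t);\mathcal B\}\ge1+c_*-\epsilon,$$

where $\mathcal B=\{U\text{ regular},\ \tau=\infty,\ |\Delta_t|\le L,\ |\Delta-\Delta_t|\le\epsilon\}$.

The event $\{M>x\bar V\}\cap\mathcal G$ does not depend on $U$, so we may multiply by its indicator and integrate. On its intersection with $\mathcal B$ we have $Y\ge x^2/2-O(1)$. The part outside $\mathcal N$ therefore contributes $o\{\bar\Phi(x)\}$. By (6.10), (6.11) and $\phi(d)e^{-d}\le1$,

$$\begin{aligned}(1+c_*-\epsilon)P(M>x\bar V,\mathcal G)&\le E\{\phi(\Delta_t);|\Delta_t|\le L,\ Y>\beta+\Delta_t-2\epsilon,\ \mathcal N\}+o\{\bar\Phi(x)\}\\&\le\bar\Phi(x)\{e^{2\epsilon}+o(1)\}.\end{aligned}$$

Let $\epsilon\to0$, and then let $m\to\infty$ in Lemma 6. The upper limit of the ratio is at most $1/(1+c_*)$. This proves (a), and the necessity in (b). □

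6.5. *The lower bound.* Assume that $x^4\eta\to0$ and keep $\lambda=x$. Then $y^2\omega\to0$ and $y\rho\to0$. In the next lemma and its proof, estimates for quantities indexed by $k$ are understood on $\{k\le\tau\}$, and all sums are stopped at $\tau$.

LEMMA 7. *We have $W_j-W_{j-1}=O_2(\sqrt{w_j}\,\omega)$ and $E_x(W_j-W_{j-1}|\mathcal F_{j-1})=O_1(w_j\omega)$.*

PROOF. With $k=j-1$, (6.2) gives $W_j-W_k=\xi_j'b_k-\xi_j'G_k\xi_j$, where

$$b_k=\sum_{i\le k}\xi_i\xi_i'\{\delta+\tfrac23(S_k-\xi_i)\},\qquad G_k=\delta S_k'+\tfrac23(S_kS_k'-\hat\Omega_k).$$

*Step 1.* We show that

$$|b_k-\Omega_k(\delta+\tfrac23S_k)|_\Psi\quad\text{is both }O_1(n^{-1/2})\text{ and }O_2(\omega).\tag{6.12}$$

Put $\tilde\Omega_k=\hat\Omega_k-\Omega_k$ and $\varepsilon_k=\|\Psi^{1/2}\tilde\Omega_k\Psi^{1/2}\|_F$. By (6.1) and (6.7), each of $\varepsilon_k$, $|\tilde\Omega_k\delta|_\Psi$ and $\sum_{i\le k}w_i|\xi_i|_\Psi$ is $O_2(n^{-1/2})$. For $O\in\{I\}\cup\rho^{-1}\mathcal M$ define

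$$e_k(O)=\sum_{i\le k}(\xi_i\xi_i'-\Psi_i)O(A_k-\xi_i).$$

The vector in (6.12) equals $\frac13\tilde\Omega_k\delta+\frac23e_k(I)-\frac23\sum_{i\le k}\Psi_i\xi_i$, so it suffices to bound $e_k$.

The increments of $e_k(O)$ are $(\xi_i\xi_i'-\Psi_i)OA_{i-1}+\tilde\Omega_{i-1}O\xi_i$. We have $|Ou|_\Psi\le|u|_\Psi$, and $O\Psi^{1/2}=\Psi^{1/2}O^*$ for some $O^*$ with $\|O^*\|\le1$. The martingale part and the $r_i$ and $B_i$ terms are therefore $O_2(n^{-1/2})$. In the seminorm $|\cdot|_\Psi$,

$$e_k(O)=x\sum_{i\le k}\tilde\Omega_{i-1}O\Psi_iA_{i-1}+O_2(n^{-1/2}).$$

The $i$th term, including the factor $x$, is at most $yw_i\varepsilon_{i-1}$. This gives the $O_2$ bound.

For the $O_1$ bound, note that $F=O\Psi_i/w_i\in\mathcal M$ and

$$\tilde\Omega_lFA_l=\rho\,e_l(F/\rho)+\sum_{i\le l}(\xi_i'F\xi_i)\xi_i-\sum_{i\le l}\Psi_iF\xi_i.$$

The first sum has seminorm at most $(\rho^2+\varepsilon_l)^{1/2}(\sum|\xi_i|_\Psi^4)^{1/2}=O_1(\sqrt{\omega/n})$. The second is $O_1(\omega/\sqrt n)$. Hence $m=\sup_{k,O}E_x|e_k(O)|_\Psi$ satisfies $m\le Cn^{-1/2}+2x\rho m$. Since $x\rho\to0$, (6.12) follows.

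*Step 2.* By (6.12) and Lemma 4(a), $|b_k|_\Psi=O_2(\omega)$. Also $1+|A_k|_\Psi^2+\operatorname{tr}(\Psi\hat\Omega_k)=O_2(1)$, so $\xi_j'G_k\xi_j=O_2(w_j)$. This proves the first assertion.

For the second, use (6.7), (6.12) and $x|A_k|_\Psi\le y$ for $k<\tau$. It remains to prove that, for symmetric $F\in\mathcal M$,

$$xA_k'F\Omega_k(\delta+\tfrac23S_k)-\operatorname{tr}(FG_k)=O_1(\omega).\tag{6.13}$$

For $F_1,F_2\in\mathcal M$ we have

$$x\,\delta'F_1F_2S_k=O_1(\omega),\qquad x\{A_k'F_1F_2S_k-\operatorname{tr}(F_1F_2\Omega_k)\}=O_1(\omega).\tag{6.14}$$

To see this, expand $\delta'F_1F_2S_k$ by (6.7) and $A_k'F_1F_2A_k$ by (6.8). Since $F_1F_2\in\rho\mathcal M$, the martingale parts and remainders are $O_2(\rho\omega)$. Each drift term carrying the factor $x$ contains three matrices from $\mathcal M$. Apply Lemma 4(a) and $|F\delta|_\Psi\le\omega$ to the two outer matrices. These terms then sum to $O_1(x\omega^2)$. Now $x\rho\omega+x^2\omega^2=O(\omega)$ gives (6.14).

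Using (6.7) and then (6.14),

$$\delta'FS_k=x\sum_{i\le k}\delta'F\Psi_iA_{i-1}+O_1(\omega)=x\delta'F\Omega_k\delta+O_1(\omega),$$

$$\begin{aligned}S_k'FS_k-\operatorname{tr}(F\hat\Omega_k)&=2\sum_{i\le k}\xi_i'FS_{i-1}=2x\sum_{i\le k}\operatorname{tr}(\Psi_iF\Omega_{i-1})+O_1(\omega)\\&=x\operatorname{tr}(F\Omega_k^2)+O_1(\omega).\end{aligned}$$

The last step uses $x\sum_i|\operatorname{tr}(F\Psi_i^2)|\le Cx/n$. Thus both terms in (6.13) equal $x\{\delta'F\Omega_k\delta+\frac23\operatorname{tr}(F\Omega_k^2)\}+O_1(\omega)$, and they cancel. □

PROOF OF SUFFICIENCY IN THEOREM 2(b). Fix $\epsilon>0$ and a regular $U$. Cut $[0,1]$ at the points $1-2^{-l}$, $1\le l\le2\log_2x$. The observations in the $l$th interval have total weight $\sum w_j\le C2^{-l}$.

Call the $l$th interval bad if the increment of $\frac12x^2W_{k\wedge\tau}$ over it exceeds $\epsilon/(2l^2)$ in absolute value. By Lemma 7, this has $P_x$-probability at most $C_\epsilon x^2\omega\,l^42^{-l}$. If no interval is bad and $\tau=\infty$, then $|\Delta|\le\epsilon$.

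Let $\kappa$ be the last index of the first bad interval, or $N$ if there is none. If the first bad interval is the $l$th, (6.9) gives $(1+v_\kappa)^{-1/2}\le C2^{l/2}/x$. Lemma 5, with a smooth $\psi\ge\psi^0$, yields

$$E_x\{\psi^0(Y-\beta-2\epsilon);\text{ some interval is bad}\}\le C_\epsilon x\omega\sum_ll^42^{-l/2}+Cx^{-2}\log x=o(1/x).$$

By (6.6), (6.10) and (6.11) with $k=0$,

$$P(M>x\bar V)\ge P(Y>\beta+2\epsilon,\ |\Delta|\le\epsilon,\ \mathcal N)\ge\bar\Phi(x)\{e^{-2\epsilon}-o(1)\}.$$

Let $\epsilon\to0$ and combine with (a). □

PROOF OF THEOREM 1. Suppose that $\eta\to0$. Apply Lemma 4 with $\lambda=0$ and $y=1$, so that $P_\lambda=P$, $\tau=\infty$ and $\omega\to0$. It gives $E|V^2-1|\to0$ and $\sum_jED_j^4\le C/n$.

The martingale central limit theorem [Hall and Heyde (1980), Theorem 3.2] yields $M\xrightarrow{d}N(0,1)$. By Jensen's inequality, $E|\bar V^2-1|\to0$. Lemma 3 with $t=\log n$ now proves (i), and also $Z_n\xrightarrow{d}N(0,1)$.

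For (ii), take any sequence $x_n\in[0,\bar x_n]$. Every subsequence has a further subsequence along which $x_n$ is bounded or tends to infinity. Part (i) covers the first case, and Theorem 2(b) covers the second. □
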